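# Convexity alone shows that orthogonality preservers are multiples of isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky's theorem says that a linear operator on a real Banach space which preserves James orthogonality is a constant multiple of an isometry. We give a short proof that uses no derivatives, integrals or linear functionals. It consists of one remark on convex functions and one iteration on the unit sphere.

---

Let $E$ and $F$ be real normed spaces. Write $x\perp y$ when $\|x\|\le\|x+\alpha y\|$ for all real $\alpha$; this is the orthogonality studied by R. James [4]. A linear operator $T:E\to F$ *preserves orthogonality* if $Tx\perp Ty$ whenever $x\perp y$.

A. Koldobsky [5] showed that such an operator from a Banach space into itself is a multiple of an isometry (not necessarily onto). His argument describes orthogonality by support functionals, differentiates the norm almost everywhere on a line, and recovers it by integration. A. Blanco and A. Turnšek [1], also using differentiability almost everywhere, extended the theorem to complex scalars and to operators between different spaces. Later treatments work with one-sided derivatives of the norm: see I. Ionică [3], P. Wójcik [9], who weakens linearity to additivity, and the refinements in [7]. In [6] the result is attributed to Lemma 3.3 of J. Oman's thesis [8]. I have not seen that thesis, and I describe [1], [3] and [9] from memory and from secondary accounts.

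Each of the proofs just described translates orthogonality into a statement about derivatives of the norm, and then passes from derivatives back to values for a function that need not be smooth. The proof below omits both steps. It compares $\|Tu\|$ with $\|Tv\|$ through a monotone sequence whose limit is explicit. It does not need the Hahn–Banach theorem, completeness, or a preliminary proof that $T$ is injective or bounded.

Two ingredients have precedents. The observation that $x+my\perp y$ exactly when $m$ minimizes $\|x+\alpha y\|$ is classical; see [4] and Lemma 2 of [5]. A normalized iteration along which a norm increases is familiar from D. Boyd's power method [2]. I have not seen such an iteration applied to this theorem.

One auxiliary fact is needed.

**Lemma.** *Let $T:E\to F$ be a linear operator that preserves orthogonality. If $\|x-y\|\le\|x\|$, then $\|Tx\|\le\|T(x+\alpha y)\|$ for every $\alpha\ge0$.*

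*Proof.* The convex function $\phi(\alpha)=\|x+\alpha y\|$ attains its minimum on $\mathbb R$. Since $\phi(-1)\le\phi(0)$, it does so at some $m\le0$. Then $x+my\perp y$, and hence $Tx+mTy\perp Ty$. Thus the convex function $\alpha\mapsto\|Tx+\alpha Ty\|$ also has a minimum at $m$, so it is non-decreasing on $[m,\infty)\supset[0,\infty)$. ∎

To reach the theorem, we start at a unit vector $u$ and repeatedly add $\varepsilon v$ and normalize.

**Theorem.** *If a linear operator $T:E\to F$ preserves orthogonality, then there is $k\ge0$ such that $\|Tx\|=k\|x\|$ for all $x\in E$. In particular, when $F=E$, we have $T=kU$ for a linear isometry $U$.*

*Proof.* Let $u,v$ be unit vectors with $u\ne\pm v$, and let $\varepsilon>0$. Put
$$t_0=0,\qquad t_{n+1}=t_n+\varepsilon\|u+t_nv\|,\qquad u_n=\frac{u+t_nv}{\|u+t_nv\|},\qquad x_n=u_n+\varepsilon v .$$
Then $x_n$ is a positive multiple of $u+t_{n+1}v$, so $x_n=\|x_n\|\,u_{n+1}$.

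The vector $y=\|x_n\|(u_{n+1}-u_n)$ satisfies
$$\|x_n-y\|=\big\|\,\|x_n\|u_n\big\|=\|x_n\| \qquad\text{and}\qquad x_{n+1}=x_n+y/\|x_n\|.$$
The Lemma therefore gives
$$\|Tx_n\|\le\|Tx_{n+1}\|\qquad(n\ge0).\tag{1}$$

Each increment $t_{n+1}-t_n$ is at least $\varepsilon\operatorname{dist}(u,\mathbb Rv)>0$. Hence $t_n\to\infty$, so $u_n\to v$ and $x_n\to(1+\varepsilon)v$. As $T$ is continuous on the plane spanned by $u$ and $v$, (1) yields
$$\|T(u+\varepsilon v)\|=\|Tx_0\|\le\lim_{n\to\infty}\|Tx_n\|=(1+\varepsilon)\|Tv\|.$$
Letting $\varepsilon\to0$, we obtain $\|Tu\|\le\|Tv\|$, an inequality that is trivial for $u=\pm v$. By symmetry, $\|Tu\|$ has the same value $k$ at all unit vectors $u$. For the last assertion, take $U=T/k$ if $k>0$, and the identity if $k=0$. ∎

**Remark.** The complex theorem of [1], where $\alpha$ ranges over $\mathbb C$ in the definition of $\perp$, follows in the same way. The proof of the Theorem uses orthogonality only through the Lemma, and it takes place in the real span of $u$ and $v$. So it suffices to check the Lemma for complex spaces, and here we do use a functional.

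We may assume $x\neq0$. Choose $f\in E^*$ with $\|f\|=1$ and $f(x)=\|x\|$. Then $\operatorname{Re}f(y)=\|x\|-\operatorname{Re}f(x-y)\ge0$. For $\alpha\ge0$ we can therefore write $x+\alpha y=\lambda(x+h)$, where $\lambda=1+\alpha f(y)/\|x\|$ has modulus at least $1$ and $f(h)=0$. Since $\|x+\beta h\|\ge|f(x+\beta h)|=\|x\|$ for all $\beta\in\mathbb C$, we have $x\perp h$. Thus $Tx\perp Th$, and
$$\|T(x+\alpha y)\|=|\lambda|\,\|Tx+Th\|\ge\|Tx\|.$$
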